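\documentclass[11pt,reqno]{amsart}
\usepackage{amsfonts,amsmath,amssymb,amsthm}
\usepackage[linktocpage=true,colorlinks,citecolor=magenta,linkcolor=blue,urlcolor=magenta]{hyperref}
\usepackage[margin=1.1in]{geometry}

\newtheorem{prop}{Proposition}[section]
\newtheorem{thm}[prop]{Theorem}
\newtheorem{lem}[prop]{Lemma}
\newtheorem{cor}[prop]{Corollary}
\newtheorem{defn}[prop]{Definition}
\theoremstyle{remark}
\newtheorem{rem}[prop]{Remark}
\numberwithin{equation}{section}
\allowdisplaybreaks

\newcommand{\HH}{\mathbb{H}}
\newcommand{\RR}{\mathbb{R}}

\begin{document}

\title[Kneser--Poulsen type inequality]{A Kneser--Poulsen type inequality for unions of balls in the hyperbolic space}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the volume of a union of congruent balls in the hyperbolic space $\HH^n$ $(n\geq 2)$ when the centers are moved closer to each other. The Kneser--Poulsen conjecture predicts that the volume does not increase, whereas covering arguments allow it to grow by a factor exponential in $n$. We prove that it grows by a factor of at most $Cn^5$, where $C$ is an absolute constant. In particular the bound is independent of the radius and of the number of balls. It follows that the conjectured inequality holds for all contractions once the radius of the original balls is enlarged by $O(n^{-1}\log n)$. The conjecture itself, with constant one, is not proved here.
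\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}
Let $X$ be a nonempty subset of the hyperbolic space $\HH^n$ $(n\geq2)$, and let $d$ be the hyperbolic distance. For $r>0$ we consider the union of open geodesic balls
\begin{equation*}
X_r=\bigcup_{x\in X}B(x,r)
\end{equation*}
and its volume $|X_r|$. We use the same notation for subsets of a Euclidean space.

\begin{defn}
(i). A map $f:X\to\HH^n$ is a contraction if $d(f(x),f(x'))\leq d(x,x')$ for all $x,x'\in X$.

(ii). A contraction $f$ is realized by a continuous motion if there is a homotopy from the inclusion to $f$ along which every pairwise distance is nonincreasing.
\end{defn}

The Kneser--Poulsen conjecture in $\HH^n$ asserts that
\begin{equation}\label{KP}
|f(X)_r|\leq |X_r|
\end{equation}
for every contraction $f$ and every $r>0$. Our main result establishes \eqref{KP} up to a factor which is polynomial in the dimension.

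\begin{thm}\label{main}
There is an absolute constant $C_0\geq1$ with the following property. For every $n\geq2$, every nonempty set $X\subset\HH^n$, every contraction $f:X\to\HH^n$ and every $r>0$, we have
\begin{equation}\label{eq-main}
|f(X)_r|\leq C_0n^5\,|X_r|.
\end{equation}
\end{thm}

The inequality \eqref{KP} was conjectured in $\RR^n$ by Poulsen \cite{Pou} and Kneser \cite{Kne}, and Kneser obtained it with the factor $3^n$ by a covering argument. Csik\'os proved the conjecture for contractions realized by continuous motions, first in $\RR^n$ \cite{Cs98} and then in all space forms \cite{Cs01}. Bezdek and Connelly \cite{BC} proved it for all contractions of the Euclidean plane. Entropic versions in $\RR^n$ were studied in \cite{AALMZ}. In the hyperbolic plane, Gorbovickis \cite{Gor} treated simply connected unions, and Csik\'os and Horv\'ath \cite{CH} proved the corresponding inequalities for intersections of disks and for the perimeter of the convex hull. For a general contraction of $\HH^n$, Kneser's argument and Lemma \ref{lem-growth} below give \eqref{KP} with a factor $C^n$. We know of no earlier bound which is subexponential in $n$.

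The Euclidean theory rests largely on the leapfrog lemma (see \cite{Ale,BC}): after rotating $x$ into $f(x)$ inside $\RR^n\times\RR^n$, every contraction is realized by a continuous motion. The same rotation applied to the hyperboloid model creates a second timelike direction, so it does not stay in any hyperbolic space. We avoid this difficulty by not moving the points in a hyperbolic space at all. Instead, we cut $X$ into layers on which the heights of both $x$ and $f(x)$ in the half-space model are almost constant. On each layer, the vertical projection turns $f$ into a Euclidean contraction, up to one short extra coordinate, and the horospherical slices of the balls become Euclidean balls. Since both heights are $1$-Lipschitz functions on $X$, the layers fall into polynomially many families, and within a family their neighborhoods are disjoint.

The Euclidean problem that remains is treated by Gaussian comparison. This controls maxima of Gaussians but not unions of balls, because no single variance suits all of the centers. We therefore construct, for each of $n-1$ variances, a power diagram whose cells carry prescribed Gaussian masses. For each center we then interpolate between two consecutive diagrams by the Brunn--Minkowski inequality. The construction of the cells is in the spirit of Aurenhammer, Hoffmann and Aronov \cite{AHA}, and the interpolation is a discrete form of McCann's displacement interpolation \cite{McC}.

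Neighborhoods in $\HH^n$ grow at least at the exponential rate $n-1$, so the factor in \eqref{eq-main} can be traded for a small change of the radius.

\begin{cor}\label{cor-radius}
Let $\varepsilon_n=\log(C_0n^5)/(n-1)$. For every contraction $f:X\to\HH^n$ and every $r>0$,
\begin{equation*}
|f(X)_r|\leq |X_{r+\varepsilon_n}|.
\end{equation*}
\end{cor}

Note that $\varepsilon_n\to0$ as $n\to\infty$. We also obtain an estimate for balls of different radii.

\begin{cor}\label{cor-unequal}
Let $x_1,\dots,x_N,y_1,\dots,y_N\in\HH^n$ satisfy $d(y_i,y_j)\leq d(x_i,x_j)$ for all $i,j$. Let $r_1,\dots,r_N>0$ and $R=\max_ir_i-\min_ir_i$. Then
\begin{equation*}
\Big|\bigcup_iB(y_i,r_i)\Big|\leq Cn^6(R+\log n)\Big|\bigcup_iB(x_i,r_i)\Big|
\end{equation*}
for an absolute constant $C$.
\end{cor}

These results fall short of \eqref{KP}. Our method loses a factor at each decomposition and does not give the constant one in any dimension.

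In \S\ref{sec-pre} we gather the facts that we need about volume growth, Gaussian integrals and power diagrams. The projection to the Euclidean space is described in \S\ref{sec-proj}, and the Euclidean estimate is proved in \S\ref{sec-euc}. In \S\ref{sec-layer} we combine the two to treat a single layer and then sum over the layers. The proofs of Theorem \ref{main} and of the corollaries are finished in \S\ref{sec-final}.

\section{Preliminaries}\label{sec-pre}
Throughout the paper $m=n-1$, and $C$ denotes a positive absolute constant which may change from line to line.

\subsection{Hyperbolic space}
We use the half-space model $\HH^n=\{(p,z):p\in\RR^m,\ z>0\}$. The volume element is $z^{-n}\,dp\,dz$, and the distance is given by
\begin{equation}\label{eq-dist}
\cosh d\big((p,z),(p',z')\big)=1+\frac{|p-p'|^2+(z-z')^2}{2zz'}.
\end{equation}
The dilations $(p,z)\mapsto(\lambda p,\lambda z)$ are isometries. By \eqref{eq-dist},
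\begin{equation}\label{eq-lip}
|\log z-\log z'|\leq d\big((p,z),(p',z')\big),
\end{equation}
with equality when $p=p'$.

Let $v(r)=\omega\int_0^r\sinh^m s\,ds$ be the volume of a ball of radius $r$, where $\omega=|\mathbb{S}^m|$. Since $v(r)\geq\omega\sinh^nr/(n\cosh r)$, we have $v'/v\leq n\coth r$. Set
\begin{equation*}
\eta=\eta(r)=\frac{\min\{r,1\}}{n}.
\end{equation*}
As $\min\{r,1\}\coth r\leq2$, it follows that
\begin{equation}\label{eq-v1}
v(r+a\eta)\leq e^{2a}v(r),\qquad a\geq0.
\end{equation}
Next let $r_0=\log n$. For $s\in[r_0-\frac1{2m},r_0]$ we have $(1-e^{-2s})^m\geq1-em/n^2\geq1-e/4$. Hence
\begin{equation*}
v(r_0)\geq\frac{\omega}{2^m}\,\frac{1-e/4}{2m\sqrt e}\,e^{mr_0},\qquad v(r)\leq\frac{\omega}{2^m}\,\frac{e^{mr}}{m},
\end{equation*}
and therefore
\begin{equation}\label{eq-v2}
v(r)\leq 11\,e^{m(r-r_0)}v(r_0),\qquad r\geq r_0.
\end{equation}

\subsection{Growth of neighborhoods}
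The following two-sided estimate is standard.

\begin{lem}\label{lem-growth}
For nonempty $X\subset\HH^n$ and $0<r\leq s$,
\begin{equation}\label{eq-growth}
e^{m(s-r)}|X_r|\leq|X_s|\leq\frac{v(s)}{v(r)}|X_r|.
\end{equation}
For nonempty $P\subset\RR^m$ and $s\geq1$, we have $|P_s|\leq s^m|P_1|$.
\end{lem}
\begin{proof}
The map $(p,z)\mapsto(p,e^{r-s}z)$ moves each point by the distance $s-r$, so it sends $X_r$ into $X_s$. It multiplies volumes by $e^{m(s-r)}$, which proves the first inequality.

For the second one we may assume that $X$ is finite, by monotone convergence along a countable dense subset. The Voronoi cell of $x\in X$ is convex and contains $x$. Let $\varrho(\theta)\in(0,\infty]$ be its radial function. The part of $X_s$ in this cell has volume $\omega^{-1}\int_{\mathbb{S}^m}v(\min\{s,\varrho(\theta)\})\,d\theta$, and $v(\min\{s,\varrho\})/v(s)$ is nonincreasing in $s$. Summing over the cells gives the claim. The same proof applies in $\RR^m$.
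\end{proof}

\subsection{Gaussian comparison}
For points $a=(a_1,\dots,a_N)$ in $\RR^k$ and weights $w\in[0,\infty)^N$, define
\begin{equation*}
G(a,w)=(2\pi)^{-k/2}\int_{\RR^k}\max_i w_ie^{-|u-a_i|^2/2}\,du
=\mathbb{E}\max_iw_ie^{\langle\gamma,a_i\rangle-|a_i|^2/2},
\end{equation*}
where $\gamma$ is a standard Gaussian vector in $\RR^k$. The next lemma is a known inequality of Slepian type. See Kahane \cite{Kah}, and Vitale \cite{Vit} and Mourtada \cite{Mou} for the closely related Wills functional. We include the short proof.

\begin{lem}\label{lem-gauss}
If $a_i\in\RR^k$ and $b_i\in\RR^l$ satisfy $|b_i-b_j|\leq|a_i-a_j|$ for all $i,j$, then $G(b,w)\leq G(a,w)$.
\end{lem}
\begin{proof}
We may assume that all $w_i>0$. Let $Z(t)$, $t\in[0,1]$, be a centered Gaussian vector with covariance
\begin{equation*}
\Sigma_{ij}(t)=t\langle a_i,a_j\rangle+(1-t)\langle b_i,b_j\rangle,
\end{equation*}
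and put $\xi_i=w_i\exp(Z_i(t)-\Sigma_{ii}(t)/2)$. For $\beta>1$ let $\Psi(\xi)=(\sum_i\xi_i^\beta)^{1/\beta}$. The second derivatives of $\Psi$ satisfy $\Psi_{ij}\leq0$ for $i\neq j$, and $\sum_j\xi_j\Psi_{ij}=0$ by homogeneity. Gaussian integration by parts gives
\begin{align*}
\frac{d}{dt}\mathbb{E}\Psi(\xi)&=\frac12\sum_{i,j}\dot\Sigma_{ij}\,\mathbb{E}[\xi_i\xi_j\Psi_{ij}]\\
&=-\frac14\sum_{i\neq j}\big(|a_i-a_j|^2-|b_i-b_j|^2\big)\mathbb{E}[\xi_i\xi_j\Psi_{ij}]\geq0.
\end{align*}
We compare $t=0$ with $t=1$ and let $\beta\to\infty$.
\end{proof}

\subsection{Power diagrams}
Let $p_1,\dots,p_N\in\RR^m$ be distinct. For $c\in\RR^N$, the cells of the associated power diagram are the closed convex sets
\begin{equation*}
D_i(c)=\{u\in\RR^m:\langle u,p_i\rangle+c_i\geq\langle u,p_j\rangle+c_j\ \text{ for all }j\}.
\end{equation*}
Two different cells of one diagram meet in a null set. The defining inequalities are linear in $(u,c)$, so
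\begin{equation}\label{eq-cells}
\theta D_i(c)+(1-\theta)D_i(c')\subset D_i\big(\theta c+(1-\theta)c'\big),\qquad 0\leq\theta\leq1.
\end{equation}
We shall use the Brunn--Minkowski inequality \cite[\S7.1]{Sch}: for nonempty compact convex sets $A,A'\subset\RR^m$,
\begin{equation}\label{eq-BM}
|\theta A+(1-\theta)A'|\geq\big(\theta|A|^{1/m}+(1-\theta)|A'|^{1/m}\big)^m\geq|A|^\theta|A'|^{1-\theta}.
\end{equation}

\section{Half-space model and projection}\label{sec-proj}
In this section we relate unions of hyperbolic balls, and contractions of their centers, to Euclidean ones.

By \eqref{eq-dist}, the ball $B((p,1),r)$ meets the horosphere $\{z=Z\}$ exactly when $e^{-r}<Z<e^r$. The intersection is the Euclidean ball with center $p$ and radius $\rho_r(Z)$, where
\begin{equation}\label{eq-rho}
\rho_r(Z)^2=2Z\cosh r-1-Z^2.
\end{equation}
For a finite set $P\subset\RR^m$, write $\widehat P=P\times\{1\}\subset\HH^n$. Fubini's theorem gives
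\begin{equation}\label{eq-slice}
|\widehat P_r|=\int_{e^{-r}}^{e^r}|P_{\rho_r(Z)}|\,Z^{-n}\,dZ.
\end{equation}
The volume on the left is hyperbolic and the volumes on the right are Euclidean.

The vertical projection does not preserve contractions in general. It almost does so when the heights are almost constant.

\begin{lem}\label{lem-proj}
Let $x_i=(p_i,z_i)$ and $y_i=(q_i,z_i')$ satisfy $d(y_i,y_j)\leq d(x_i,x_j)$ for all $i,j$. If $z_i'\leq1\leq z_i$ for all $i$, then
\begin{equation*}
|q_i-q_j|^2\leq|p_i-p_j|^2+(z_i-z_j)^2.
\end{equation*}
\end{lem}
\begin{proof}
By \eqref{eq-dist},
\begin{equation*}
|q_i-q_j|^2\leq\frac{|q_i-q_j|^2+(z_i'-z_j')^2}{z_i'z_j'}\leq\frac{|p_i-p_j|^2+(z_i-z_j)^2}{z_iz_j},
\end{equation*}
and $z_iz_j\geq1$.
\end{proof}

\section{The Euclidean estimate}\label{sec-euc}
We now estimate the slices in \eqref{eq-slice}. The statement must allow for the extra coordinate in Lemma \ref{lem-proj}.

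\begin{prop}\label{prop-euc}
Let $m\geq1$. Let $P=\{p_1,\dots,p_N\}$ and $Q=\{q_1,\dots,q_N\}$ be subsets of $\RR^m$, and let $t_1,\dots,t_N$ lie in an interval of length $\ell$. Suppose that
\begin{equation}\label{eq-hyp}
|q_i-q_j|^2\leq|p_i-p_j|^2+(t_i-t_j)^2\qquad\text{for all }i,j.
\end{equation}
Then for every $\rho>0$,
\begin{equation*}
|Q_\rho|\leq C\Big(1+\frac{\ell\sqrt m}{\rho}\Big)m^{5/2}\log(2m)\,|P_\rho|.
\end{equation*}
\end{prop}

By scaling we take $\rho=1$. We write $\Lambda=1+\ell\sqrt m$ and $V=|P_1|$.

\subsection{Cells with prescribed masses}
Partition $Q_1$ into measurable sets $E_i\subset B(q_i,1)$ and set $\mu_i=|E_i|$. Thus $|Q_1|=\sum_i\mu_i$. For $k=1,\dots,m$ let
\begin{equation*}
g_k(u)=e^{k(1-|u|^2)/2},\qquad \Phi_k(w)=\int_{\RR^m}\max_iw_i\,g_k(u-p_i)\,du.
\end{equation*}
We claim that
\begin{equation}\label{eq-hall}
\sum_iw_i\mu_i\leq\Lambda\,\Phi_k(w)\qquad\text{for all }w\in[0,\infty)^N.
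\end{equation}
Indeed, $g_k\geq1$ on the unit ball, so the left side is at most
\begin{equation*}
\int_{\RR^m}\max_iw_i\,g_k(u-q_i)\,du=e^{k/2}(2\pi/k)^{m/2}\,G(\sqrt k\,q,w).
\end{equation*}
By \eqref{eq-hyp} and Lemma \ref{lem-gauss}, we have $G(\sqrt k\,q,w)\leq G(\sqrt k\,(p,t),w)$. In the last expression we bound the Gaussian factor in the extra variable by its maximum over $i$. This gives
\begin{equation*}
G(\sqrt k\,(p,t),w)\leq\big(1+\ell\sqrt{k/2\pi}\big)\,G(\sqrt k\,p,w),
\end{equation*}
and \eqref{eq-hall} follows.

From now on we use only \eqref{eq-hall}. This inequality survives if we merge indices with the same $p_i$, adding their masses, and delete indices with $\mu_i=0$. These operations preserve $\sum_i\mu_i$ and do not increase $V$. Hence we may assume that the $p_i$ are distinct and that all $\mu_i>0$.

\begin{lem}\label{lem-cells}
For each $k\in\{1,\dots,m\}$ there is $c^k\in\RR^N$ such that
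\begin{equation*}
\int_{D_i(c^k)}g_k(u-p_i)\,du\geq\frac{\mu_i}{\Lambda}\qquad\text{for all }i.
\end{equation*}
\end{lem}
\begin{proof}
Let $w$ minimize the continuous function $\Phi_k$ on the simplex $\{w\geq0:\sum_iw_i\mu_i=1\}$. The minimum value $\sigma$ is at least $1/\Lambda$ by \eqref{eq-hall}. Put
\begin{equation*}
h_i(u)=g_k(u-p_i),\qquad h=\max_jw_jh_j>0.
\end{equation*}
By homogeneity, $\Phi_k(w+\varepsilon e_i)\geq\sigma(1+\varepsilon\mu_i)$ for every $\varepsilon>0$. Therefore
\begin{equation*}
\varepsilon\sigma\mu_i\leq\Phi_k(w+\varepsilon e_i)-\Phi_k(w)\leq\varepsilon\int_{\{(w_i+\varepsilon)h_i\geq h\}}h_i\,du.
\end{equation*}
Dividing by $\varepsilon$ and letting $\varepsilon\downarrow0$, we obtain
\begin{equation*}
\int_{\{w_ih_i=h\}}h_i\,du\geq\sigma\mu_i>0.
\end{equation*}
In particular $w_i>0$ for every $i$. Finally, $\{w_ih_i=h\}=D_i(c^k)$ with $c_i^k=k^{-1}\log w_i-|p_i|^2/2$.
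\end{proof}

Next we locate the radius at which a cell carries its mass.

\begin{lem}\label{lem-radius}
Let $\alpha=(e\sqrt m\,\Lambda)^{-1}$. For all $i$ and $k$ there is $s_{i,k}>0$ such that the compact convex set $A_{i,k}=D_i(c^k)\cap\overline B(p_i,s_{i,k})$ satisfies
\begin{equation}\label{eq-A}
|A_{i,k}|\geq\alpha\mu_i\exp\Big(\frac k2\big(s_{i,k}^2-1\big)\Big).
\end{equation}
\end{lem}
\begin{proof}
For $\tau\geq0$ let $F(\tau)=|D_i(c^k)\cap\overline B(p_i,\sqrt{2\tau/k})|$. Lemma \ref{lem-cells} and the layer cake formula give
\begin{equation}\label{eq-layercake}
\frac{\mu_i}{\Lambda}\leq e^{k/2}\int_0^\infty F(\tau)e^{-\tau}\,d\tau.
\end{equation}
Where $F$ is positive, $F^{1/m}$ is a concave function of the radius by \eqref{eq-BM}. It is nondecreasing and the radius is concave in $\tau$, so $F^{1/m}$ is concave in $\tau$ on the open interval $\{F>0\}$.

The continuous function $F(\tau)e^{-\tau}$ attains its maximum at a point $\tau_*$ of this interval. At $\tau_*$, the number $F(\tau_*)^{1/m}/m$ lies between the one-sided derivatives of $F^{1/m}$. By concavity,
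\begin{equation*}
F(\tau)\leq F(\tau_*)\Big(1+\frac{\tau-\tau_*}{m}\Big)_+^m.
\end{equation*}
Since
\begin{equation*}
\int_{-m}^\infty\Big(1+\frac xm\Big)^me^{-x}\,dx=\frac{e^m\,m!}{m^m}\leq e\sqrt m,
\end{equation*}
the integral in \eqref{eq-layercake} is at most $e\sqrt m\,F(\tau_*)e^{-\tau_*}$. This is \eqref{eq-A} with $s_{i,k}=\sqrt{2\tau_*/k}$.
\end{proof}

\subsection{Interpolation of the cells}
If $s_{i,k}=1$, then $A_{i,k}$ is a subset of $\overline B(p_i,1)$ with volume at least $\alpha\mu_i$, which is what we want. In general we produce such a set from two consecutive values of $k$, after removing three exceptional classes of indices.

\begin{proof}[Proof of Proposition \ref{prop-euc}]
For a set of indices $I$ write $\mu(I)=\sum_{i\in I}\mu_i$. For fixed $k$ the sets $A_{i,k}$ are disjoint up to null sets. Hence \eqref{eq-A} and Lemma \ref{lem-growth} imply the following. If $s'\geq1$ and $0\leq s\leq s_{i,k}\leq s'$ for all $i\in I$, then
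\begin{equation}\label{eq-basic}
\alpha\mu(I)\leq(s')^m\,e^{-k(s^2-1)/2}\,V.
\end{equation}
Fix the integer $T=\lceil20m\log(2m)\rceil$. It satisfies
\begin{equation}\label{eq-T}
2m\big(1+\log(j+1)\big)\leq j\qquad\text{for all }j\geq T.
\end{equation}

Let $I_1=\{i:s_{i,1}\leq1\}$. Taking $k=1$, $s=0$ and $s'=1$ in \eqref{eq-basic}, we get
\begin{equation}\label{eq-I1}
\alpha\mu(I_1)\leq\sqrt e\,V.
\end{equation}

Let $I_2=\{i:s_{i,m}>1\}$. We apply \eqref{eq-basic} with $k=m$, $s=1+j/m$ and $s'=1+(j+1)/m$ for $j=0,1,\dots$. Since $(s')^m\leq e^{j+1}$,
\begin{equation}\label{eq-I2}
\alpha\mu(I_2)\leq\sum_{j\geq0}e^{1-j^2/(2m)}\,V\leq C\sqrt m\,V.
\end{equation}

Let $I_3$ be the set of $i$ such that $ks_{i,k}^2\geq T$ for some $k$. For fixed $k$ and an integer $j\geq T$, we apply \eqref{eq-basic} to the indices with $j\leq ks_{i,k}^2\leq j+1$, taking $s=\sqrt{j/k}$ and $s'=\sqrt{j+1}$. By \eqref{eq-T}, the right side is at most
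\begin{equation*}
(j+1)^{m/2}e^{(m-j)/2}\,V\leq e^{-j/4}\,V.
\end{equation*}
Summing over $j$ and $k$ gives
\begin{equation}\label{eq-I3}
\alpha\mu(I_3)\leq CmV.
\end{equation}

Now let $i\notin I_1\cup I_2\cup I_3$. Since $s_{i,1}>1\geq s_{i,m}$, we can choose $k\in\{1,\dots,m-1\}$ such that
\begin{equation*}
s:=s_{i,k}>1\geq s_{i,k+1}=:s'.
\end{equation*}
Moreover $ks^2<T$. Define $\theta_*\in[0,1)$ by $\theta_*s+(1-\theta_*)s'=1$, and let $\theta$ be the largest multiple of $1/T$ which does not exceed $\theta_*$. We call $(k,\theta)$ the type of $i$, and we set
\begin{equation*}
A_i=\theta A_{i,k}+(1-\theta)A_{i,k+1}.
\end{equation*}
As $\theta s+(1-\theta)s'\leq1$, the inclusion \eqref{eq-cells} shows that
\begin{equation}\label{eq-incl}
A_i\subset\overline B(p_i,1)\cap D_i\big(\theta c^k+(1-\theta)c^{k+1}\big).
\end{equation}
By the choice of $\theta$ and the convexity of the square,
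\begin{equation*}
\theta s^2+(1-\theta)(s')^2\geq\theta_*s^2+(1-\theta_*)(s')^2-\frac{s^2}{T}\geq1-\frac{s^2}{T}.
\end{equation*}
Combining this with \eqref{eq-BM} and \eqref{eq-A}, we find
\begin{align*}
2\log\frac{|A_i|}{\alpha\mu_i}&\geq\theta k(s^2-1)+(1-\theta)(k+1)\big((s')^2-1\big)\\
&\geq k\big(\theta s^2+(1-\theta)(s')^2-1\big)-1\geq-\frac{ks^2}{T}-1\geq-2.
\end{align*}
Thus $\alpha\mu_i\leq e|A_i|$.

By \eqref{eq-incl}, the sets $A_i$ of one type lie in different cells of a single power diagram, and they lie in the closure of $P_1$. Their volumes therefore add up to at most $V$. There are at most $mT$ types. Together with \eqref{eq-I1}, \eqref{eq-I2} and \eqref{eq-I3}, this yields
\begin{equation*}
\alpha|Q_1|=\alpha\sum_i\mu_i\leq CmTV.
\end{equation*}
The proposition follows from the definitions of $\alpha$ and $T$.
\end{proof}

\section{Decomposition into thin layers}\label{sec-layer}
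In this section $X=\{x_1,\dots,x_N\}$ and $Y=\{y_1,\dots,y_N\}$ are subsets of $\HH^n$ with $d(y_i,y_j)\leq d(x_i,x_j)$ for all $i,j$. We write $x_i=(p_i,z_i)$ and $y_i=(q_i,z_i')$. We fix $r>0$ and recall that $\eta=\min\{r,1\}/n\leq1/2$.

\subsection{Estimate on one layer}
We first treat the case in which both heights are almost constant.

\begin{lem}\label{lem-layer}
Suppose that the numbers $\log z_i$ lie in an interval of length $\eta$, and that the numbers $\log z_i'$ lie in a possibly different interval of length $\eta$. Then
\begin{equation*}
|Y_r|\leq Cn^{5/2}\log n\,|X_r|.
\end{equation*}
\end{lem}
\begin{proof}
After applying one dilation to $X$ and another one to $Y$, we have $z_i\in[1,e^\eta]$ and $z_i'\in[e^{-\eta},1]$. By Lemma \ref{lem-proj}, the projected sets $P=\{p_i\}$ and $Q=\{q_i\}$ satisfy \eqref{eq-hyp} with $t_i=z_i$ and $\ell=e^\eta-1\leq2\eta$. Moving a center vertically to height $1$ displaces it by at most $\eta$. Hence
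\begin{equation}\label{eq-snap}
Y_r\subset\widehat Q_{r+\eta},\qquad\widehat P_{r+2\eta}\subset X_{r+3\eta}.
\end{equation}

Let $e^{-r-\eta}<Z<e^{r+\eta}$ and put $\rho=\rho_{r+2\eta}(Z)$. From \eqref{eq-rho} we get
\begin{align*}
\rho^2&\geq2Z\big(\cosh(r+2\eta)-\cosh(r+\eta)\big)\\
&\geq2e^{-r-\eta}\,\eta\sinh(r+\eta)\geq\eta(1-e^{-2r})\geq\frac12n\eta^2.
\end{align*}
Thus $\ell\sqrt m/\rho\leq3$, and Proposition \ref{prop-euc} gives
\begin{equation*}
|Q_{\rho_{r+\eta}(Z)}|\leq|Q_\rho|\leq Cn^{5/2}\log n\,|P_\rho|.
\end{equation*}
We integrate this against $Z^{-n}\,dZ$. By \eqref{eq-slice} and \eqref{eq-snap},
\begin{equation*}
|Y_r|\leq|\widehat Q_{r+\eta}|\leq Cn^{5/2}\log n\,|\widehat P_{r+2\eta}|\leq Cn^{5/2}\log n\,|X_{r+3\eta}|.
\end{equation*}
Finally, $|X_{r+3\eta}|\leq e^6|X_r|$ by \eqref{eq-growth} and \eqref{eq-v1}.
\end{proof}

\subsection{Summation over the layers}
The number of layers is not bounded in terms of $n$ and $r$, but the overlap of their neighborhoods is.

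\begin{prop}\label{prop-sum}
For every $r>0$,
\begin{equation*}
|Y_r|\leq Cn^{9/2}\log n\,\max\{r,1\}^2\,|X_r|.
\end{equation*}
\end{prop}
\begin{proof}
For $(a,b)\in\mathbb{Z}^2$ define
\begin{equation*}
I_{a,b}=\big\{i:\ a\eta\leq\log z_i<(a+1)\eta,\quad b\eta\leq\log z_i'<(b+1)\eta\big\},
\end{equation*}
and let $X^{a,b}$ and $Y^{a,b}$ be the corresponding subsets of $X$ and $Y$. Lemma \ref{lem-layer} applies to each nonempty layer, so
\begin{equation}\label{eq-sum}
|Y_r|\leq\sum_{a,b}|Y^{a,b}_r|\leq Cn^{5/2}\log n\sum_{a,b}|X_r^{a,b}|.
\end{equation}

Set $M=\lceil2r/\eta\rceil+1$, so that $M\leq3n\max\{r,1\}$. Let $(a,b)$ and $(a',b')$ be distinct and congruent modulo $M$, and take $i\in I_{a,b}$ and $j\in I_{a',b'}$. If $a\neq a'$, then \eqref{eq-lip} gives
\begin{equation*}
d(x_i,x_j)\geq|\log z_i-\log z_j|\geq(M-1)\eta\geq2r.
\end{equation*}
If $b\neq b'$, then the contraction property gives
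\begin{equation*}
d(x_i,x_j)\geq d(y_i,y_j)\geq|\log z_i'-\log z_j'|\geq2r.
\end{equation*}
So the sets $X_r^{a,b}$ belonging to one residue class are disjoint subsets of $X_r$. There are $M^2$ residue classes, and hence $\sum_{a,b}|X_r^{a,b}|\leq M^2|X_r|$. Inserting this into \eqref{eq-sum} proves the proposition.
\end{proof}

\section{Proofs of Theorem \ref{main} and Corollaries \ref{cor-radius} and \ref{cor-unequal}}\label{sec-final}

\subsection{Proof of Theorem \ref{main}}
By monotone convergence along a countable dense subset of $X$, we may assume that $X$ is finite. Let $Y=f(X)$ and $r_0=\log n$. For $r\leq r_0$, Proposition \ref{prop-sum} gives
\begin{equation}\label{eq-small}
|Y_r|\leq Cn^{9/2}(\log n)^3\,|X_r|.
\end{equation}
For $r>r_0$ we use both sides of \eqref{eq-growth}, together with \eqref{eq-v2} and with \eqref{eq-small} at the radius $r_0$:
\begin{align*}
|Y_r|&\leq11\,e^{m(r-r_0)}|Y_{r_0}|\\
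&\leq Cn^{9/2}(\log n)^3\,e^{m(r-r_0)}|X_{r_0}|\leq Cn^{9/2}(\log n)^3\,|X_r|.
\end{align*}
Since $(\log n)^3\leq C\sqrt n$, the inequality \eqref{eq-main} follows for all $r>0$. \qed

\subsection{Proof of Corollary \ref{cor-radius}}
The first inequality in \eqref{eq-growth} and Theorem \ref{main} give
\begin{equation*}
|X_{r+\varepsilon_n}|\geq e^{m\varepsilon_n}|X_r|=C_0n^5|X_r|\geq|f(X)_r|,
\end{equation*}
as required. \qed

\subsection{Proof of Corollary \ref{cor-unequal}}
Let $V=|\bigcup_iB(x_i,r_i)|$. We treat large and small radii separately.

First consider the indices with $r_i\geq1$, and round each radius down to a multiple of $1/n$. At most $nR+2$ rounded values occur. Let $X'$ and $Y'$ be the sets of centers with a given rounded value $s$. By \eqref{eq-growth}, \eqref{eq-v1} and Theorem \ref{main},
\begin{equation*}
|Y'_{s+1/n}|\leq e^2|Y_s'|\leq Cn^5|X_s'|\leq Cn^5V.
\end{equation*}
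Thus the balls $B(y_i,r_i)$ with $r_i\geq1$ cover a volume of at most $Cn^5(nR+2)V$.

For the indices with $r_i<1$ we split the radii into lacunary families, as is customary for maximal inequalities (compare \cite{NT}). Round $r_i$ down to $s_i=e^{-k_i/n}$, where $k_i$ is a positive integer which we call the level of $i$. Then $s_i\leq r_i\leq(1+2/n)s_i$. Put $L=\lceil n\log(4n)\rceil$ and fix one residue class of levels modulo $L$. Within this class, $k_j<k_i$ implies $s_i\leq s_j/(4n)$.

We go through the levels of the class in increasing order. An index $i$ is kept if $B(x_i,s_i)$ is disjoint from $B(x_j,s_j)$ for every kept index $j$ of a lower level. If $i$ is not kept, there is a kept index $j$ of a lower level with $d(y_i,y_j)\leq d(x_i,x_j)<s_i+s_j$. In that case
\begin{equation*}
B(y_i,r_i)\subset B(y_j,s_j+3s_i)\subset B\big(y_j,(1+2/n)s_j\big).
\end{equation*}
So the balls $B(y_j,(1+2/n)s_j)$ with $j$ kept cover all the balls $B(y_i,r_i)$ of the class.

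Let $X^k$ and $Y^k$ be the sets of kept centers of level $k$, and write $s(k)=e^{-k/n}$. By construction, the sets $X^k_{s(k)}$ are disjoint subsets of $\bigcup_iB(x_i,r_i)$. Using \eqref{eq-growth}, \eqref{eq-v1} and Theorem \ref{main} again, we obtain
\begin{equation*}
\sum_k\big|Y^k_{(1+2/n)s(k)}\big|\leq e^4\sum_k\big|Y^k_{s(k)}\big|\leq Cn^5\sum_k\big|X^k_{s(k)}\big|\leq Cn^5V.
\end{equation*}
Adding the contributions of the $L$ residue classes to that of the large radii, we conclude that
\begin{equation*}
\Big|\bigcup_iB(y_i,r_i)\Big|\leq Cn^5(nR+2+L)V\leq Cn^6(R+\log n)V.
\end{equation*}
This proves Corollary \ref{cor-unequal}. \qed

\end{document}
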